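# Hidden order and exact melting lines of the topological floating phase in a dipolar ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar hard-core bosons on a tilted ladder were found numerically to form a topological floating phase when the interaction is strong and extends beyond nearest neighbors. We treat this ladder analytically. We prove, without assuming a gap, that at small hopping the ground state has string order and an entanglement spectrum that is doubly degenerate to exponential accuracy. For interactions reaching the second rung we solve the strong-coupling limit, which gives the floating phases with their boundaries and exponents in closed form. The period-two crystal turns out to melt through a narrow Haldane strip that survives as the hopping vanishes. Finally, a magnetic flux removes both requirements: the topological floating phase then occurs at arbitrarily weak dipolar strength, with or without the dipolar tail.

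---

Dipolar gases in optical lattices have reached the regime in which inter-site interactions dominate the hopping and produce crystals [1]. In one dimension a crystal may melt into a floating phase, a critical state whose density correlations have a continuously varying wave vector [2,3]. Such a phase has been observed in Rydberg arrays [4].

A critical state can also carry the hidden order of the Haldane phase [5,6]. This occurs in the solvable $t$-$J_z$ chain [7], and it has been found by field theory and numerics in several other models [8–11], most recently in blockaded ladders [12]. The standard proofs of string order, however, expand around gapped states [13].

Korbmacher *et al.* [14] showed that a tilted dipolar ladder at unit rung filling combines the two phenomena. Their DMRG calculations found a floating phase with string order and a degenerate entanglement spectrum. It required $V/t\gtrsim5$ for equal leg and rung hopping, and it was absent for nearest-neighbor interactions. They gave a qualitative explanation and left the melting transitions open.

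In this Letter we prove the two topological signatures, determine the melting transitions, and show how to remove the threshold in $V/t$. The first result is a theorem. The other two use controlled expansions and the standard stability analysis of Luttinger liquids [15].

***Model.—*** We consider $L$ hard-core bosons on a periodic square ladder of $L$ rungs,

$$H=-t\sum_{j,\alpha}\big(b^\dagger_{j,\alpha}b_{j+1,\alpha}+{\rm H.c.}\big)-t_\perp\sum_j\big(e^{i\Phi j}b^\dagger_{j,1}b_{j,2}+{\rm H.c.}\big)+\Delta\sum_j n_{j,2}+H_{dd}.\tag{1}$$

Two bosons $r$ rungs apart have energy $v_r$ on the same leg and $w_r$ on opposite legs, with

$$v_r=\frac{V}{r^3},\qquad w_r=V\,\frac{r^2+1-3\sin^2\theta}{(r^2+1)^{5/2}}.\tag{2}$$

Here $\theta$ is the dipole angle. Ref. [14] treats $\Phi=0$, and we do the same until the weak-coupling section. The *range-two model* has $\theta=\pi/2$ and keeps only $r\le2$.

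Define $q_j=n_{j,1}+n_{j,2}-1$ and $m_j=1+n_{j,2}-n_{j,1}$. A full or empty rung is a *charge*, with $q=\pm1$ and $m=1$. The two neutral states are the *holon*, with its boson on leg 1 ($m=0$), and the state $F$, with its boson on leg 2 ($m=2$). Up to a constant and a multiple of $Q=\sum_jq_j=0$, the diagonal part of $H$ is

$$H_{\rm cl}=\sum_j\big(U\delta_{m_j,2}-\mu m_j\big)+\sum_{i<j}\big(A_{j-i}m_im_j+B_{j-i}q_iq_j\big),\tag{3}$$

where

$$A_r=\frac{v_r-w_r}{2}\ge0,\quad B_r=\frac{v_r+w_r}{2},\quad U=-w_0,\quad a=\sum_{r\ge1}A_r,\quad \mu=\frac{U+4a-\Delta}{2}.$$

We use Eq. (3) in every sector of $Q$. Then $H$ commutes with $\mathcal X$, the particle-hole transformation combined with the exchange of legs, which reverses every $q_j$ and fixes every $m_j$.

Introduce heights by $h_j-h_{j-1}=q_j$, and hidden spins $\sigma_j=(-1)^{h_j}q_j$. The string correlator is

$$O(r)=\Big\langle q_0\,e^{i\pi\sum_{0<j<r}q_j}\,q_r\Big\rangle=-\langle\sigma_0\sigma_r\rangle.\tag{4}$$

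If successive charges alternate in sign, then $O(r)=-\langle q_0^2q_r^2\rangle$.

***Topological order without a gap.—*** Let $e_{\rm cl}$ be the lowest energy per rung of $H_{\rm cl}$. Let $e_1$ be the lowest energy per rung among configurations with one boson on every rung. We call a tilt *admissible* in two cases.

- **(i)** The interaction is untruncated, $\theta$ is arbitrary, and $e_{\rm cl}<e_1$. For $\theta=\pi/2$ this holds for all $0\le\Delta<\Delta_P$, where $\Delta_P>4.57V$ is the classical threshold of the polarized phase.
- **(ii)** The model has range two, and $2.54V\le\Delta<4V$.

**Theorem.** *Fix a compact set of admissible tilts. Let $t,t_\perp>0$ and $\bar t=\max(t,t_\perp)$. There are $t_0>0$, an integer $D$, and a function $\eta(\bar t)$ that vanishes as $\bar t\to0$, with the following property. For $\bar t<t_0$, every $L\to\infty$ limit of the ground states satisfies:*

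*(a) $\langle q_0^2\rangle\ge1/(2D)$ and, for all $r\ge1$,*

$$\big|O(r)+\langle q_0^2q_r^2\rangle\big|\le\eta.\tag{5}$$

*The average of $-O(r)$ over $r$ is asymptotically at least $\langle q_0^2\rangle^2-\eta>0$.*

*(b) The reduced density matrix of $N\ge2D$ consecutive rungs has eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ with*

$$\sum_i|\lambda_{2i}-\lambda_{2i+1}|\le2e^{-N}.\tag{6}$$

The exponential rate in Eq. (6) matters. The sum never exceeds $\lambda_0$, which decays as a power of $N$ even in a trivial critical phase.

The theorem applies whether the ground state is crystalline, gapped or floating. In a phase without local order, (a) and (b) are the topological criteria used in Ref. [14].

The proof is in the Supplementary Information. It shows that two successive charges of equal sign cost a finite energy wherever the other charges sit, and it turns this into a Peierls bound in imaginary time. It builds on the use of convexity for lattice gases [16] and on quantum contour estimates [17]. A Peierls argument for gapless magnets, in a different setting, was given in Ref. [18].

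***Floating windows.—*** We now solve the range-two model for $t/V\to0$ with $0<t_\perp\lesssim t$. For admissible tilts, the proof of Lemma 1 below shows that classical ground states consist of alternating charges at distance 1 or 2, separated only by holons. Let $n$ be the holon density. Let $N_{11}$ and $N_{22}$ count adjacent pairs of short and of long spacings.

There are $nL$ long and $(1-2n)L$ short spacings, so $N_{11}-N_{22}=(1-3n)L$. A spacing $d$ has energy $-w_d-\mu$, and two adjacent short spacings cost an additional $v_2$. Up to terms independent of the configuration,

$$H_{\rm cl}=\tfrac12(\Delta_{\rm I}-\Delta)nL+v_2N_{22}=\tfrac12(\Delta_{\rm II}-\Delta)nL+v_2N_{11},\tag{7}$$

with

$$\Delta_{\rm II}=4V+2w_1-4w_2+2v_2=3.753V,\qquad\Delta_{\rm I}=\Delta_{\rm II}-6v_2=3.003V.$$

The density waves of period two (2DW, $n=0$) and three (3DW, $n=1/3$) meet at $\Delta_{\rm I}$. The 3DW and the period-four wave (4DW, $n=1/2$) meet at $\Delta_{\rm II}$. Both points are macroscopically degenerate. To first order the degeneracy is lifted by exchanging a holon with a neighboring charge, with amplitude $-t$.

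*Window I* has $N_{22}=0$, so holons are at least three rungs apart. Deleting two rungs per holon gives free fermions on $\gamma L$ sites, with $\gamma=1-2n$ and Fermi momentum $k=\pi n/\gamma$.

*Window II* has $N_{11}=0$. Each of the $nL$ slots between successive long spacings holds at most one short spacing. These are again free fermions, now with $\gamma=n$ and $k=\pi(1-2n)/\gamma$.

Such reductions are familiar from the ANNNI model and from constrained chains [19–22]. In both windows the energy per rung is

$$\varepsilon(n)=\tfrac12(\Delta_{\rm I,II}-\Delta)\,n-\frac{2t}{\pi}\gamma\sin k.\tag{8}$$

Setting $\varepsilon'(n)=0$ gives the equation of state for $0<k<\pi$:

$$\text{I:}\quad\Delta=\Delta_{\rm I}-\frac{4t}{\pi}\big[(\pi+2k)\cos k-2\sin k\big],\qquad\gamma=\frac{\pi}{\pi+2k},\tag{9}$$

$$\text{II:}\quad\Delta=\Delta_{\rm II}+\frac{4t}{\pi}\big[(2\pi+k)\cos k-\sin k\big],\qquad\gamma=\frac{\pi}{2\pi+k}.\tag{10}$$

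The velocity $u$ and the Luttinger parameter $K$ follow from two response functions [15]. The inverse compressibility is $\pi u/K=\varepsilon''(n)=2\pi t\sin k/\gamma^3$. A phase twist per holon hop multiplies the kinetic energy by its cosine, so the stiffness is $uK/\pi=(2t/\pi)\gamma\sin k$. Hence $K=\gamma^2$, that is,

$$K_{\rm I}=(1-2n)^2,\qquad K_{\rm II}=n^2.\tag{11}$$

Write the holon density as $n-\partial_x\phi/\pi$, and let $\vartheta$ be the dual field. Since the charges alternate, $q(x)\sim\cos[\pi(1-n)x+\phi]$, which has dimension $K/4$. Therefore

$$\langle q_0q_r\rangle\sim\frac{\cos[\pi(1-n)r]}{r^{K/2}}.\tag{12}$$

Higher orders in $t/V$ shift $K$ slightly and generate two kinds of operators that could open a gap.

The first is umklapp at a rational density $n=p/p'$ in lowest terms, with dimension $p'^2K$. This equals $(p'-2p)^2$ in window I and $p^2$ in window II. In the interior of either window it is at least 4. No further crystal therefore locks in.

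The second is the creation of holon pairs, $\cos2\vartheta$, with dimension $1/K$. Single holons are forbidden because the charges alternate and $Q$ is conserved. Pair creation is irrelevant for $K<1/2$, as in the interacting Kitaev chain [22,23]. This covers all of window II, and window I for $n>(1-2^{-1/2})/2=0.146$. By Eq. (9), the marginal point $k=\pi(\sqrt2-1)/2$ lies at $\Delta=\Delta_{\rm I}-2.96t$.

At lower densities pair creation is relevant. Making two holons three rungs apart takes one rung hop and three leg hops. All such paths contribute with the same sign, so the amplitude $g\propto t^3t_\perp/V^3$ is nonzero. It pins $\vartheta$ and opens a gap of order $t(g/t)^{K/(2K-1)}$. The resulting state has no local order and, by the theorem, has string order. It is the Haldane phase. As $n\to0$ the holons become free fermions with $p$-wave pairing, so the transition to the 2DW is of Ising type.

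The phase boundaries are as follows, with corrections of order $t^2/V$.

| Tilt | Transition | Type | $K$ at the boundary |
|---|---|---|---|
| $\Delta_{\rm I}-4t$ | 2DW to Haldane | Ising | – |
| $\Delta_{\rm I}-2.96t$ | Haldane to floating | Kosterlitz-Thouless | $1/2$ |
| $\Delta_{\rm I}+12t$ | floating to 3DW | Pokrovsky-Talapov | $1/9$ |
| $\Delta_{\rm II}-12t$ | 3DW to floating | Pokrovsky-Talapov | $1/9$ |
| $\Delta_{\rm II}+8t$ | floating to 4DW | Pokrovsky-Talapov | $1/4$ |

Both floating windows lie in the admissible range, so the theorem establishes their topological signatures at nonzero hopping.

This changes the picture of Ref. [14], in which the 2DW melts directly into the floating phase and the Haldane phase stops at finite $t$. Here the Haldane phase extends to $t\to0$ in a strip of width $1.04t$. Its correlation length grows at least as $(V/t)^3$ for $t_\perp=t$, so it is easily missed on finite ladders.

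***Effect of the longer tail.—*** For the untruncated interaction at zero flux we have only estimates of the floating region. Two short spacings $s$ places apart in the 4DW interact with

$$J_s=\sum_{p>s}(p-s)\big[f_p(2p-2)-2f_p(2p-1)+f_p(2p)\big],$$

where $f_p(r)=v_r$ for even $p$ and $-w_r$ for odd $p$. This gives $J_1\approx0.063V$ and $J_2\approx-0.001V$.

Keeping $J_1$ alone gives an XXZ chain, whose half-filled crystal is the 3DW and exists for $t<J_1/2\approx0.03V$. This agrees with Ref. [14], which reports only the 2DW and 4DW plateaus at $t/V=0.05$. The weak attraction $J_2$ suggests that first-order transitions replace the floating phase for $t\lesssim10^{-3}V$.

***Floating phase at weak coupling.—*** At zero flux the floating phase needs strong interactions because it needs $K<1/2$. A flux, as produced by laser-assisted rung hopping [24], makes pair creation oscillate in space [25] and lifts this condition.

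Take $0<\Delta<4t$ and $V\ll t$, with the untruncated interaction. Regard bosons on leg 2 as $\uparrow$ and holes on leg 1 as $\downarrow$, and fermionize each leg. Both species have Fermi momentum $k_F$, with $\Delta=4t\cos k_F$, and velocity $u=2t\sin k_F$. Like particles interact through $v_r$ and unlike particles through $-w_r$.

The field $\phi_s=(\phi_\uparrow-\phi_\downarrow)/\sqrt2$ describes $q$. The field $\phi_c=(\phi_\uparrow+\phi_\downarrow)/\sqrt2$ describes $m$ and has $K_c=1+O(V/t)$. At $t_\perp=0$ the $s$ sector is a sine-Gordon model with potential $g_\perp\cos\sqrt8\phi_s$ and flow [15]

$$\frac{dg_\parallel}{dl}=-\frac{g_\perp^2}{\pi u},\qquad\frac{dg_\perp}{dl}=-\frac{g_\parallel g_\perp}{\pi u}.\tag{13}$$

With $\tilde v(p)=\sum_{r\ne0}v_{|r|}e^{ipr}$ and $\tilde w(p)=\sum_rw_{|r|}e^{ipr}$, the bare couplings are

$$g_\perp=-\tilde w(2k_F),\qquad g_\parallel=\tilde v(2k_F)-\tilde v(0)-\tilde w(0).$$

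They satisfy

$$g_\perp-g_\parallel=4\sum_{r\ge1}B_r(1-\cos2k_Fr)>0,\tag{14}$$

because $B_r>0$ for every $\theta$ (Supplementary Information). Any nonzero $g_\perp$ thus flows to strong coupling, keeps its sign, and gaps the $s$ sector.

For $g_\perp>0$ the height $h=-\sqrt2\phi_s/\pi$ is pinned at a half-integer. The string order, proportional to $\langle\sin\sqrt2\phi_s\rangle^2$, is then nonzero [26]. This is the topological spin-gapped liquid of Refs. [10,11].

Now restore $t_\perp$, which annihilates an $\uparrow\downarrow$ pair. An operator that removes $p$ pairs and contains the $l$-th density harmonic oscillates with wave vector $p\Phi+2lk_F$. Its dimension in the $c$ sector is

$$\tfrac12\big(p^2/K_c+l^2K_c\big).$$

The $s$ sector can only add to this. Operators with $p^2+l^2\ge5$ are therefore irrelevant. The others have wave vectors $\Phi$, $\Phi\pm2k_F$, $2\Phi$, $2k_F$ and $4k_F$, and they all oscillate if

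$$\Phi\ne0,\ \pi,\ \pm2k_F\pmod{2\pi}.\tag{15}$$

At fixed $\Phi$ and $k_F$ they then only shift the marginal couplings, by $O(t_\perp^2/t)$. The symmetry $\mathcal X$ survives the flux and forbids bilinear mixing of the two sectors. For $t_\perp^2\ll Vt$, the inequalities $g_\perp>0$ and $g_\perp>g_\parallel$ are preserved.

Under these conditions the ladder has one gapless mode, string order, and

$$\langle q_0q_r\rangle\sim\frac{\cos(2k_Fr)}{r^{K_c}},$$

with $k_F$ varying continuously with the tilt. **It is a topological floating phase for arbitrarily small $V/t$.** The nearest-neighbor model at $\theta=\pi/2$ has $B_1=V/2$ and $g_\perp=2V$, so the tail is not needed either.

The cost of weak coupling is a small protecting gap. For $|g_\parallel|<g_\perp$, Eq. (13) gives a gap proportional to $e^{-l^*}$, with

$$l^*=\frac{\pi u\,\arccos(-g_\parallel/g_\perp)}{\sqrt{g_\perp^2-g_\parallel^2}}.$$

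For the full interaction at $\theta=\pi/2$ and $k_F=\pi/4$, one has $g_\perp=2.05V$ and $g_\parallel=-0.46V$, so $l^*\simeq3.0\,t/V$.

***Dependence on the dipole orientation.—*** At weak coupling the floating phase is topological when $\tilde w(2k_F)<0$. For the opposite sign the height is pinned at an integer, and the state is a tilted version of the ordinary vortex Mott insulator [27]. Poisson summation gives

$$\tilde w(p)=-2V\sum_{l\in\mathbb Z}\big[(2\sin^2\theta-1)P_l\mathcal K_1(P_l)+\sin^2\theta\,P_l^2\mathcal K_0(P_l)\big],\qquad P_l=|p+2\pi l|,$$

where $\mathcal K_{0,1}$ are modified Bessel functions. For $\pi/4\le\theta\le\pi/2$ this is negative for all $p$, so the phase is topological at every $0<\Delta<4t$.

At strong coupling, the condition $e_{\rm cl}<e_1$ fails exactly where a configuration with one boson per rung, such as the polarized or a zigzag state, is a classical ground state. This matches the observation of Ref. [14] that the Haldane and floating phases disappear when zigzag order appears.

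***Conclusions.—*** The tilted dipolar ladder has provable string order and entanglement degeneracy at small hopping. Its floating phases have closed-form boundaries and exponents in the range-two model. With a flux, the topological floating phase has no interaction threshold.

Three limitations remain. We have not evaluated $t_0$, and we do not claim that the theorem reaches the value $t/V=0.05$ studied numerically. For the untruncated interaction we have not shown that the range of the theorem overlaps the floating region. Gaplessness rests on the renormalization-group analysis and is not a mathematical theorem.

---

# Supplementary Information

Below, $C$ denotes constants independent of $L$, of $D$ and of $\bar t\le V$. Since $\sum_rr(|A_r|+|B_r|)<\infty$, cutting a ladder or opening the ring changes $H$ by at most $C$ in norm. The finite-size shift of $\mu$ on the ring is absorbed in $C$.

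## Convexity of the charge interaction

For the untruncated interaction, $B_r$ is strictly convex on $r\ge1$. It is affine in $\sin^2\theta$, so it suffices to check the two endpoints. At $\theta=0$, both $r^{-3}$ and $(1+r^2)^{-3/2}$ are strictly convex there. At $\theta=\pi/2$,

$$\frac{2B''(r)}{V}=\frac{12}{r^5}+\frac{12r^4-81r^2+12}{(1+r^2)^{9/2}}\ge\frac{12}{r^5}-\frac{57r^2}{\frac{11}{2}r^7}>0.$$

We used $r^4+1\ge2r^2$ and $(1+r^2)^{9/2}\ge r^9+\frac92r^7\ge\frac{11}2r^7$.

It follows that $\beta_R=B_{R-1}-2B_R+B_{R+1}>0$ for $R\ge2$, and that $B_r=\sum_{R>r}(R-r)\beta_R$ is positive and decreasing. Exactly $R-r$ intervals of $R$ rungs contain a given pair at distance $r<R$. For any finite set of charges, therefore,

$$\sum_{i<j}B_{j-i}q_iq_j=\frac12\sum_{R\ge2}\beta_R\sum_{|I|=R}\Big[\Big(\sum_{j\in I}q_j\Big)^2-\sum_{j\in I}q_j^2\Big].\tag{S1}$$

At fixed positions, alternating signs minimize every term. Two successive equal charges at distance $d$ raise the term of the interval they span by $2\beta_{d+1}$.

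## Admissible tilts for $\theta=\pi/2$

Here $U=2V$ and $a=0.644V$. Consider a configuration with one boson per rung and a fraction $f$ of $F$ rungs. At any distance, the density of $FF$ pairs is at least $\max(0,2f-1)$. Its energy per rung is thus at least

$$(\Delta-4a)f+4a\max(0,2f-1).$$

For $0\le\Delta\le4a$ this gives $e_1\ge\Delta/2-2a$. The 2DW has energy

$$-\mu+a+\sum_r(-1)^rB_r<\Delta/2-a-V,$$

which is lower because $a<V$.

For $\Delta\ge4a$ the bound gives $e_1=0$, the energy of the polarized state. So $e_{\rm cl}<e_1$ holds up to $\Delta_P$. A pair of opposite charges at distance 2 has energy $-2\mu-w_2$, which is negative for $\mu\ge0$. Hence $\Delta_P>U+4a>4.57V$.

## Removing classical defects

There is a *defect at $j$* in either of two cases:

- a *void*: the rungs $j+1,\dots,j+D$ are all neutral;
- a *wall*: $q_j\ne0$, and the first charge among those rungs has the same sign as $q_j$.

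A *surgery* replaces the states of finitely many consecutive rungs and may also apply $\mathcal X$ to all rungs on their right. Its *gain* is the decrease of $H_{\rm cl}$. This is a convergent sum even for an infinite configuration.

**Lemma 1.** *For a compact set of admissible tilts there are $D$, $\ell\ge D$ and $\Gamma>0$ with the following property. If there is a defect at $j$, the content of the window $W_j=[j-\ell,j+\ell]$ determines a surgery on $W_j$ with gain at least $\Gamma$, whatever the states outside $W_j$.*

*Proof.* It suffices to find, for each infinite configuration with a defect, some surgery with positive gain. The gain of a fixed surgery is continuous in $\Delta$ and in the configuration, with the product topology. The configurations with a defect at $j$ form a compact set, so a finite subcover then supplies $\ell$ and $\Gamma$. Finite ladders are included by padding them with holons.

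*Case (i).* Minimal energies of segments are additive up to $C$. Replacing a void by an optimal configuration of $D$ rungs therefore gains at least $(e_1-e_{\rm cl})D-C$. Choose $D$ so that this is positive.

Suppose there is no void. Then successive charges are at most $D$ apart. Put $\beta=\min_{2\le R\le D+1}\beta_R>0$. Changing signs affects only the $B$ term of Eq. (3).

If there are finitely many walls, making all signs alternate is a surgery. It gains at least $2\beta$, by Eq. (S1) applied to growing finite intervals. If there are infinitely many, make the signs alternate inside an interval containing $M$ walls. This gains at least $2\beta M-C$, which is positive for large $M$.

*Case (ii).* Take $D=2$. The range of tilts implies $x<\mu<V$, where $x=v_2-w_1-w_2=0.266V$. Replacing any $F$ by a holon gains at least $U-2\mu>0$, so assume there is no $F$.

Suppose there is a run of at least two holons. If it has no left end, insert an isolated charge, which gains $\mu$. Otherwise put a charge on its second holon, opposite to the charge on the left. Apply $\mathcal X$ on the right, if necessary, so that the next charge is also opposite. The new interactions total at most $x$, so the gain is at least $\mu-x>0$.

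If there is no such run, the defect is a wall. Apply $\mathcal X$ from its second charge onward. The gain is $2B_2>0$ if the two charges are at distance 2, and at least $2B_1-4B_2>0$ if they are adjacent. ∎

## Peierls bound in imaginary time

By the Perron-Frobenius theorem, the ground state $\Psi$ at $Q=0$ is unique and positive. It is therefore invariant under translations and under $\mathcal X$. Let $E_L$ be its energy. Expanding $\langle\Psi|e^{-T(H-E_L)}|\Psi\rangle=1$ in the hopping defines a stationary probability measure on trajectories, with equal-time distribution $\Psi^2$.

Divide time into slabs of duration $\tau$. The *cell* $(j,i)$ is rung $j$ during slab $i$. It is *bad* in either of two cases:

- (H) some hop touches $W_j$ during the slab;
- (D) no hop touches $W_j$, and there is a defect at $j$.

Other cells are *good*.

**Lemma 2.** *One can choose $\tau$ so that, for every finite set $S$ of cells,*

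$$\limsup_{L\to\infty}\Pr(\text{all cells of }S\text{ are bad})\le\epsilon^{|S|},\tag{S2}$$

*where $\epsilon\to0$ as $\bar t\to0$.*

*Proof.* **Step 1: frozen defects cost energy.** Let $G(L)$ be the lowest energy of the open ladder over all $Q$. Join a ground state of half the ladder to its image under $\mathcal X$, adding a holon if $L$ is odd. This trial state has $Q=0$, so $E_L\le G(L)+C$.

Call windows *separated* if at least one rung lies between any two. No hopping term then touches two of them. Take $\nu$ separated windows and fix their contents, each with a defect at its center. Delete the hopping terms that touch them, and call the resulting operator $H_\nu$.

Open the ring outside the windows, and perform the surgeries of Lemma 1 from left to right. On each stretch between windows they act as $\mathcal X$ or as the identity, so they preserve all remaining hopping terms. They lower every diagonal element by at least $\nu\Gamma$. The operator obtained is the open-ladder Hamiltonian projected onto fixed window contents, so it is at least $G(L)$. Hence

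$$H_\nu\ge E_L+\nu\Gamma-C_0,\tag{S3}$$

with $C_0$ independent of $L$ and $\nu$.

**Step 2: separated cells.** Let $S'$ be a set of cells that occupies $T$ slabs and has separated windows within each slab. Assign each cell type H or type D. Consider a slab with $\nu_H$ and $\nu_D$ cells of the two types.

For $y\ge1$, the indicator of at least one hop is bounded by $y^{(\text{number of hops})-1}$. The transfer operator of the slab is therefore bounded entrywise by $y^{-\nu_H}e^{-\tau(H'-E_L)}$. In $H'$ the D windows are frozen with a defect, and hopping terms touching the H windows are multiplied by $y$.

A window is touched by $z=6\ell+5$ hopping terms, each of norm at most $\bar t$. By Eq. (S3),

$$H'\ge E_L+\nu_D\Gamma-C_0-yz\bar t\,\nu_H.$$

Choose $\tau=\Gamma^{-1}\ln(\Gamma/\bar t)$ and $y=1/(z\bar t\tau)$, which exceeds 1 for small $\bar t$. The bounding operator then has norm at most

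$$e^{C_0\tau}(ez\bar t\tau)^{\nu_H}e^{-\Gamma\tau\nu_D}.$$

The other slabs contribute norm 1. Multiplying over slabs and summing over the assignments gives

$$\Pr(S'\text{ bad})\le e^{C_0\tau T}\delta^{|S'|},\qquad\delta=ez\bar t\tau+e^{-\Gamma\tau}.\tag{S4}$$

Note that $\delta\to0$ as $\bar t\to0$.

**Step 3: removing the prefactor.** Let $Y$ be the fraction of the $L$ spatial translates of $S'$ that are entirely bad. By translation invariance, $\Pr(S'\text{ bad})=\mathbb E\,Y$.

Fix an integer $M$. All but a fraction $O(1/L)$ of the $M$-tuples of translates have separated windows, and their union occupies the same $T$ slabs. Jensen's inequality and Eq. (S4) give

$$\Pr(S'\text{ bad})^M\le\mathbb E\,Y^M\le e^{C_0\tau T}\delta^{M|S'|}+O(1/L).$$

Let $L\to\infty$, take the $M$-th root, and let $M\to\infty$. This yields $\limsup_L\Pr(S'\text{ bad})\le\delta^{|S'|}$.

Finally, any $S$ contains such an $S'$ with $|S'|\ge|S|/(2\ell+2)$, obtained by fixing $j$ modulo $2\ell+2$. So Eq. (S2) holds with $\epsilon=\delta^{1/(2\ell+2)}$. ∎

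## Proof of the theorem

**Hidden spin of a good cell.** Set $h_0=0$ at time zero. A hop between rungs $j$ and $j+1$ changes only $h_j$, which defines the heights at all times.

For a good cell, let $j^+\le j+D$ be the first charge to the right of $j$. Define the spin of the cell as $\sigma_{j^+}$. It is constant during the slab, since no hop touches $W_j$. If $q_j\neq0$, the absence of a wall gives $\sigma_j=\sigma_{j^+}$.

Good cells adjacent in time share an instant, so they have the same spin. Good cells at $j-1$ and $j$ also have the same spin, since $(j-1)^+$ is either $j^+$ or $j$.

**Percolation.** Pass to a subsequence of $L$ along which the joint law of the cell variables and the time-zero configuration converges. The limit obeys Eq. (S2).

A *bad cluster* is a maximal set of bad cells connected through edges or corners. The number of such connected sets of $s$ cells that contain or enclose a given cell is at most $c_1^s$, for an absolute constant $c_1$.

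For $c_1\epsilon<1/2$, the usual Peierls argument gives almost surely a unique infinite edge-connected cluster of good cells. Every other cell lies in, or is enclosed by, a finite bad cluster. For a given cell this has probability at most $2c_1\epsilon$. All cells of the infinite cluster have the same spin $s_\infty$.

**Part (a).** If the cells $(0,0)$ and $(r,0)$ belong to the infinite cluster, then $\sigma_0\sigma_r=q_0^2q_r^2$. Equation (4) gives Eq. (5) with $\eta=8c_1\epsilon$.

A good cell has a charge within $D$ rungs, so $D\langle q_0^2\rangle\ge1-\epsilon$. By translation invariance and the Cauchy-Schwarz inequality, the long-distance average of $\langle q_0^2q_r^2\rangle$ is at least $\langle q_0^2\rangle^2$. Choose $t_0$ so that $\epsilon\le1/2$ and $\eta<1/(4D^2)$.

**Part (b).** Define

$$Z=\operatorname{sgn}\sum_{j=1}^N\sigma_j,\qquad Z'=\operatorname{sgn}\sum_{j=-N+1}^0\sigma_j.$$

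Since $h_0=0$, the operator $Z$ acts inside the block $[1,N]$ and $Z'$ acts outside it. Both are odd under $\mathcal X$.

Let $f$ count the cells $(j,0)$ with $-N<j\le N$ that lie outside the infinite cluster. Each sum contains at least $(N-D-f)/D$ terms equal to $s_\infty$, because a charge serves as $j^+$ for at most $D$ cells. It contains at most $f$ terms equal to $-s_\infty$. Hence $Z=Z'=s_\infty$ whenever $N\ge2D$ and $f<\alpha N$, with $\alpha=1/(2D+2)$.

If $f\ge\alpha N$, take a minimal family of bad clusters that contain or enclose these $f$ cells. A cluster of $s$ cells accounts for at most $s$ cells of one row, so their total size is at least $\alpha N$. By minimality, each cluster can be attached to a different one of the $2N$ cells. Therefore, after reducing $t_0$ if necessary,

$$\Pr(f\ge\alpha N)\le\epsilon^{\alpha N/2}\Big[1+\sum_{s\ge1}(c_1\sqrt\epsilon)^s\Big]^{2N}\le e^{-2N}.$$

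Let $\Psi_\pm$ be the components of $\Psi$ with $Z=Z'=\pm1$. Then

$$\|\Psi-\Psi_+-\Psi_-\|\le e^{-N}+o(1)\qquad(L\to\infty).$$

The two components are distinguished both inside and outside the block. The reduced density matrix of $\Psi_++\Psi_-$ is therefore a direct sum $\rho_+\oplus\rho_-$. Since $\mathcal X\Psi_+=\Psi_-$ and $\mathcal X$ is a product over rungs, $\rho_+$ and $\rho_-$ are unitarily equivalent. The spectrum of their sum is exactly doubly degenerate.

The true reduced density matrix differs from $\rho_+\oplus\rho_-$ by at most $2e^{-N}+o(1)$ in trace norm. By Mirsky's inequality, the $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most their trace-norm distance. Letting $L\to\infty$ gives Eq. (6). ∎
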